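\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}

\begin{document}

\title[The replica method for directed polymers]{The replica method for directed polymers:\\ what the moments determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the integer moments of the partition functions of a lattice directed polymer fix its quenched free energy. The moments produce a decreasing sequence of optimal upper bounds. Its limit is the true free energy if and only if the quenched and annealed free energies agree or the weight law is the Friedrichs solution of its moment problem. The limit is therefore correct for the strict-weak polymer with gamma weights, and wrong for Gaussian disorder at every temperature in dimensions $1+1$ and $2+1$. In high dimension, at every temperature, the Gaussian polymer has exactly the same joint moments as a diffusive polymer in weak disorder. For the strict-weak polymer with general weights we also find the sign and the sharp exponent with which each moment enters the free energy near the diagonal direction.
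\end{abstract}

\maketitle

\section{Introduction and results}

In this paper we study the premise of the replica method, namely that the quenched free energy of a directed polymer can be recovered from the integer moments of its partition functions. We give a necessary and sufficient condition for this to hold. It applies to the strict-weak polymer and to the usual lattice polymer in every dimension.

The method was applied to polymers by Kardar \cite{Kar}, and later yielded the Tracy-Widom law \cite{CLR,Dot}. The moments involved grow too fast for the classical uniqueness criteria. Rigorous treatments therefore take a detour, often through a $q$-deformation \cite{BC}. This is what Corwin, Sepp\"al\"ainen and Shen \cite{CSS} do for the strict-weak polymer, a model also solved by O'Connell and Ortmann \cite{OO}. They compute all joint moments by Bethe ansatz, but obtain the free energy from $q$-TASEP and from a stationary model.

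The difficulty with the moment problem has long been discussed for spin glasses \cite{vHP,Tan}. Non-uniqueness of a law in finite volume does not, however, say whether the limiting free energy is affected. In the positive direction, continuum stochastic heat flows are characterized by their moments together with a flow property and independence in time \cite{Tsai,Par}. We show that on the lattice the moments can fail to determine the limiting free energy, and even the phase, among polymers with i.i.d.\ weights. We also show how much they do determine.

\medskip

Here are the models and the precise statements. Let $\cM$ be the set of laws $\mu$ of random variables $Y>0$ such that $\E Y=1$ and both $Y$ and $\log Y$ have moments of all orders. Write $m_j(\mu)=\E Y^j$.

\begin{defn}
Let $\{Y_{t,x}\}$ be i.i.d.\ with law $\mu\in\cM$. Let $S$ be a random walk started at $0$, with law $\bP$ and expectation $\bE$.
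\begin{itemize}
\item In the \emph{site polymer}, $S$ is simple random walk on $\Z^d$, and at time $t$ it collects the weight $Y_{t,S_t}$.
\item In the \emph{strict-weak polymer} with fugacity $z>0$, the walk $S$ on $\Z$ jumps by $1$ with probability $v=z/(1+z)$ and otherwise stays. At time $t$ it collects $Y_{t,S_{t-1}}$ if it jumps, and nothing if it stays.
\end{itemize}
The partition function $Z_n$ is the $\bE$-expectation of the product of the weights collected at times $1,\dots,n$. Point-to-point partition functions are obtained by fixing the two ends of the path. The free energy is
\[
F(\mu)=\lim_{n\to\infty}n^{-1}\,\E\log Z_n .
\]
For the strict-weak polymer we also write $F_z(\mu)$.
\end{defn}

By Jensen's inequality $\E\log Z_n$ is superadditive and $\E\log Y\le F(\mu)\le0$. With this normalization the annealed free energy is $0$. The jumps of the strict-weak walk are the horizontal edges of \cite{CSS}. The fugacity is Legendre dual to the direction of the path \cite{RS}, and $z\to0$ corresponds to the diagonal.

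Every joint moment of order $r$ of point-to-point partition functions is a polynomial in $m_1(\mu),\dots,m_r(\mu)$. Conversely, $m_r(\mu)$ is read off from a partition function of length one. Thus two laws give the same output in every computation with at most $r$ replicas exactly when their first $r$ moments agree.

\begin{defn}
Let $V(\mu)$ be the set of $\nu\in\cM$ with $m_j(\nu)=m_j(\mu)$ for all $j\ge1$. Let $\mu_k$ be the $k$-point Gauss quadrature of $\mu$, that is, the law with $k$ atoms which has the same first $2k-1$ moments as $\mu$. If $\mu$ has at most $k$ points in its support, put $\mu_k=\mu$. Let $\mu^+$ be the weak limit of $\mu_k$.
\end{defn}

We check in Lemma~\ref{lem:quad} that $\mu^+$ exists and lies in $V(\mu)$. It depends on the moments alone, and is known as the Friedrichs solution of the moment problem \cite{Sim}. Our main result is the following.

\begin{thm}\label{thm:main}
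Consider the site polymer in any dimension, or the strict-weak polymer at any fugacity. Let $\mu\in\cM$.
\begin{enumerate}
\item[(a)] $F(\mu_k)$ is the largest free energy among laws in $\cM$ with the same first $2k-1$ moments as $\mu$, and
\[
0=F(\mu_1)\ge F(\mu_2)\ge\cdots,\qquad \lim_{k\to\infty}F(\mu_k)=F(\mu^+)=\max_{\nu\in V(\mu)}F(\nu).
\]
\item[(b)] $F(\mu)=F(\mu^+)$ if and only if $\mu=\mu^+$ or $F(\mu)=0$.
\end{enumerate}
In particular, if $F(\mu)<0$, then $F$ is constant on $V(\mu)$ if and only if $V(\mu)=\{\mu\}$.
\end{thm}

The theorem is proved in Section~\ref{sec:quad}. Part (a) improves the annealed bound step by step, each step being the best upper bound that the given number of replicas allows. Gamma laws are determined by their moments. So for the model of \cite{CSS} these bounds converge to the true free energy.

The standard choice of disorder behaves differently. Let $\lambda_\beta$ be the law of $e^{\beta\omega-\beta^2/2}$, where $\omega$ is standard normal. Recall that weak disorder means $\lim_n Z_n>0$ almost surely.

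\begin{thm}\label{thm:gauss}
Consider the site polymer on $\Z^d$ and let $\beta>0$.
\begin{enumerate}
\item[(a)] $F(\lambda_\beta)<F(\lambda_\beta^+)$ whenever $F(\lambda_\beta)<0$. For $d=1,2$ this holds for every $\beta$.
\item[(b)] In every dimension,
\[
F(\lambda_\beta^+)\ge\log\big(1-e^{-\beta^2}\big),\qquad\text{while}\qquad F(\lambda_\beta)\le\beta\sqrt{2\log(2d)}-\beta^2/2 .
\]
\item[(c)] There is $d_0$ such that for all $d\ge d_0$ and all $\beta>0$, the polymer with weight law $\lambda_\beta^+$ is in weak disorder and $F(\lambda^+_\beta)=0$. For $d\ge5$ the same is true for all sufficiently large $\beta$.
\end{enumerate}
\end{thm}

Section~\ref{sec:gauss} contains the proof. In weak disorder the polymer is diffusive \cite{CY}, whereas $F<0$ implies localization \cite{CSY}. Hence for $d\ge d_0$ and large $\beta$, the localized Gaussian polymer and a diffusive polymer with i.i.d.\ weights have identical joint moments, of all orders, at all times and for all endpoints. The phase transition cannot be detected from these numbers.

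These statements concern procedures whose only input is the moments. They do not rule out a procedure that uses further information about the disorder, and they do not contradict \cite{CLR,Dot}, which treat the continuum model.

For the strict-weak polymer we can say precisely how much each additional replica contributes.

\begin{thm}\label{thm:sw}
Consider the strict-weak polymer. If $\mu\in\cM$ has variance $\sigma^2$, then
\begin{equation}\label{eq:first}
F_z(\mu)=-\frac{\sigma^4z^3}{24}+O(z^4)\qquad(z\to0).
\end{equation}
Let $\mu,\nu\in\cM$, and suppose that $r\ge2$ is the smallest index with $m_r(\mu)\ne m_r(\nu)$. There is $c>0$ such that for every $\delta>0$ and all sufficiently small $z$,
\begin{equation}\label{eq:sharp}
c\,z^{2r-1}\le(-1)^{r-1}\,\frac{F_z(\nu)-F_z(\mu)}{m_r(\nu)-m_r(\mu)}\le z^{2r-1-\delta}.
\end{equation}
\end{thm}

This is proved in Sections~\ref{sec:edge} and \ref{sec:asym}. We write $O(z^\infty)$ for a quantity that is $O(z^K)$ for every $K$ as $z\to0$.

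\begin{cor}\label{cor:inv}
Two laws $\mu,\nu\in\cM$ have the same moments if and only if $F_z(\mu)-F_z(\nu)=O(z^\infty)$. Consequently:
\begin{enumerate}
\item[(a)] If $V(\mu)=\{\mu\}$, the function $z\mapsto F_z(\mu)$ determines $\mu$ within $\cM$. In particular, the explicit free energy found in \cite{CSS} occurs only for gamma weights.
\item[(b)] For Gaussian disorder, $F_z(\lambda_\beta^+)-F_z(\lambda_\beta)$ is strictly positive for small $z$, and is $O(z^\infty)$.
\end{enumerate}
\end{cor}

For the Gaussian strict-weak polymer, then, the moments give the free energy to every order in $z$ but do not give it exactly. Part (a) answers, for this random model, an inverse problem of the kind studied for periodic effective Hamiltonians in \cite{LTY}.

The proofs start from Lindeberg's replacement method. It was used for polymers with matching moments in \cite{KQ,Ran} to show that two models are close. Here we also need to show that they differ, by an amount proportional to $n$. The effect of one replacement is an integrated Stieltjes transform, and the classical inequalities for Gauss quadrature give it a sign. The total effect is then bounded below through the overlap of two paths. Strict comparisons of this type for the concave order go back to van den Berg and Kesten \cite{vdBK}, but distinct laws with equal mean and variance are never comparable in that order. Theorem~\ref{thm:sw} needs one more ingredient, a bound on edge probabilities whose exceptional set has density $O(z^\infty)$.

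Finally, \cite[Section 5]{CSS} leaves open whether the moments of a single partition function determine its law. We record the answer.

\begin{prop}\label{prop:one}
In the strict-weak polymer with gamma weights, the law on $[0,\infty)$ of a point-to-point partition function whose paths have $\ell$ jumps is determined by its moments if and only if $\ell\le2$.
\end{prop}

\subsection{Outline}
Section~\ref{sec:int} sets up the interpolation and the overlap bound. Theorems~\ref{thm:main} and \ref{thm:gauss} follow in Sections~\ref{sec:quad} and \ref{sec:gauss}. Section~\ref{sec:edge} bounds the edge probabilities of the strict-weak polymer. Section~\ref{sec:asym} combines this bound with the stationary gamma polymer to obtain Theorem~\ref{thm:sw} and its corollary. Proposition~\ref{prop:one} is proved in Section~\ref{sec:one}.

\section{Interpolation between two weight laws}\label{sec:int}

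This section applies to both models. Put $a_n=\E\log Z_n$, so that $a_0=0$. By Jensen's inequality and superadditivity, $a_n\le a_{n-1}$ and $a_n\le nF(\mu)$.

Let $Q$ be the polymer measure on paths of length $n$. For $e=(t,x)$ let $p_e$ be the $Q$-probability that the path collects $Y_e$. A path collects at most one weight at each time, so $\sum_xp_{t,x}\le1$. Since $Z_n$ is affine in $Y_e$, we can write
\[
Z_n=Z_n\big|_{Y_e=0}\,(1+Y_eq_e),\qquad p_e=\frac{Y_eq_e}{1+Y_eq_e},
\]
where $q_e\in[0,\infty)$ is independent of $Y_e$. With $\bar q=\min(q,1)$ we have
\[
\frac{Y_e}{1+Y_e}\,\bar q_e\le p_e\le(1+Y_e)\,\bar q_e .
\]
The Cauchy-Schwarz inequality gives $\E[Y/(1+Y)]\ge(1+m_2)^{-1}$. Therefore, for $j\ge1$,
\begin{equation}\label{eq:pq}
(1+m_2)^{-j}\,\E\bar q_e^{\,j}\le\E p_e^j\le\E(1+Y)^j\;\E\bar q_e^{\,j}.
\end{equation}
Define the overlaps $o_j(n)=n^{-1}\sum_e\E p_e^j$. Note that $o_1(n)\le1$.

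The following bound is proved for the site polymer, under an exponential moment assumption, by Li, Sun, Wei and Zhang \cite[Lemma 3.3]{LSWZ}. The estimate on $\log(1+U)$ in the proof is of the type used in \cite{CSY}. We give a proof that covers our setting.

\begin{lem}\label{lem:overlap}
One has $a_{n-1}-a_n\le C\,o_2(n)$, where $C$ depends only on upper bounds for $\E Y^4$ and $\E(\log Y)^2$.
\end{lem}

\begin{proof}
Fix $t\le n$, and let $\bar Z$ be $Z_n$ with all weights at time $t$ replaced by $1$. Conditioning on the step at time $t$ gives $\bar Z=\sum_y\bP(S_1=y)Z^{(y)}$. Here $Z^{(y)}$ is the partition function in which time $t$ is deleted and the later weights are shifted by $y$. Each $Z^{(y)}$ has the law of $Z_{n-1}$. By concavity, $\E\log\bar Z\ge a_{n-1}$.

Now write $Z_n=\bar Z(1+U)$ with $U=\sum_xw_x(Y_{t,x}-1)$. The coefficients satisfy $w_x\ge0$ and $\sum_xw_x\le1$, and they are independent of the weights at time $t$. Let $\E_t$ integrate over these weights.

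On $\{U\ge-1/2\}$ we have $U-\log(1+U)\le U^2$. On $\{U<-1/2\}$, concavity gives $U-\log(1+U)\le\sum_xw_x|\log Y_{t,x}|$. The latter event has conditional probability at most $16\,\E_tU^4\le C(\sum_xw_x^2)^2$. Since $\E_tU=0$, the Cauchy-Schwarz inequality yields
\[
-\E_t\log(1+U)\le C\sum_xw_x^2 .
\]
Next, $p_{t,x}=w_xY_{t,x}/(1+U)$ and $\E_t[1+U\mid Y_{t,x}]\le1+Y_{t,x}$. By Jensen's inequality, $\E_tp_{t,x}^2\ge(1+m_2)^{-2}w_x^2$. Hence
\[
a_{n-1}-a_n\le\E\log(\bar Z/Z_n)\le C\sum_x\E p_{t,x}^2 .
\]
Average over $t$.
\end{proof}

Given $\mu,\nu\in\cM$, let $\rho_s=(1-s)\mu+s\nu$ for $s\in[0,1]$, and let $\E_s$ denote expectation with weights of law $\rho_s$. For a quantity $f_e$ attached to the polymer of length $n$, define the average
\[
\langle f\rangle_J=\frac1J\sum_{n=1}^J\int_0^1\frac1n\sum_e\E_sf_e\,ds .
\]
Set
\[
D(q)=\int\log(1+qy)\,(\nu-\mu)(dy).
\]
This function is bounded, because $|\log(1+qy)-\log(1+q)|\le|\log y|$. It is $O(q^2)$ at $0$, because the means agree.

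\begin{lem}\label{lem:int}
There is $c>0$, depending only on $\mu$ and $\nu$, such that
\begin{align}
F(\nu)-F(\mu)&=\lim_{J\to\infty}\langle D(q)\rangle_J,\label{eq:int}\\
\langle p^2\rangle_J&\ge c\int_0^1|F(\rho_s)|\,ds\qquad(J\ge1).\label{eq:ov}
\end{align}
Moreover, with $m_2=\max\{m_2(\mu),m_2(\nu)\}$,
\begin{equation}\label{eq:cont}
|F(\nu)-F(\mu)|\le(1+m_2)\sup_{q>0}|D(q)|/\bar q .
\end{equation}
In particular, $s\mapsto F(\rho_s)$ is continuous.
\end{lem}

\begin{proof}
The variable $Z_n$ involves finitely many weights. Differentiating their product law gives
\[
\frac{d}{ds}\E_s\log Z_n=\sum_e\E_sD(q_e).
\]
Integrate over $s$, divide by $n$ and take Ces\`aro means to obtain \eqref{eq:int}. Then \eqref{eq:cont} follows from \eqref{eq:pq} and $o_1\le1$. Applied to $\rho_s$ and $\rho_{s'}$, it gives continuity. For \eqref{eq:ov}, sum Lemma~\ref{lem:overlap} over $n\le J$ and use $-a_J/J\ge|F(\rho_s)|$.
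\end{proof}

\section{Gauss quadrature: Proof of Theorem \ref{thm:main}}\label{sec:quad}

The atoms of $\mu_k$ lie in $(0,\infty)$, so $\mu_k\in\cM$. When $\mu$ has infinite support they are the zeros of its $k$-th orthogonal polynomial. For a law $\nu$ on $[0,\infty)$ put $G_\nu(a)=\int(a+y)^{-1}\nu(dy)$ for $a>0$. This analytic function determines $\nu$. The inequalities in the next lemma are classical \cite{Sim}.

\begin{lem}\label{lem:quad}
If $\nu\in\cM$ has the same first $2k-1$ moments as $\mu$, then $G_{\mu_k}\le G_\nu$. The laws $\mu_k$ converge weakly to a law $\mu^+\in V(\mu)$, and $G_{\mu_k}$ increases to $G_{\mu^+}$. Hence $G_{\mu^+}\le G_\nu$ for all $\nu\in V(\mu)$.
\end{lem}

\begin{proof}
Let $P$ be the monic polynomial whose zeros are the atoms of $\mu_k$. Then
\[
\frac1{a+y}=H(y)+\frac{P(y)^2}{(a+y)P(-a)^2},
\]
where $H$ is a polynomial of degree at most $2k-1$. The integrals of $H$ under $\nu$ and $\mu_k$ agree. The last term is nonnegative and vanishes $\mu_k$-almost everywhere. This proves the first claim. Taking $\nu=\mu_{k+1}$ shows that $G_{\mu_k}$ increases with $k$.

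Each moment of $\mu_k$ is eventually equal to that of $\mu$. So the sequence is tight, and every limit point has the moments of $\mu$ and the transform $\lim_kG_{\mu_k}$. The limit $\mu^+$ therefore exists.

For $K\ge0$ and $y\le1/2$, the integral $\int_0^1|\log a|^K(a+y)^{-1}da$ is comparable to $|\log y|^{K+1}$, and it is infinite at $y=0$. It is bounded for $y\ge1/2$. Thus $G_{\mu^+}\le G_\mu$ implies that $\mu^+$ has no atom at $0$ and has all logarithmic moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\log(1+qy)=\int_{1/q}^\infty\big(a^{-1}-(a+y)^{-1}\big)da$, any $\nu,\nu'\in\cM$ satisfy
\begin{equation}\label{eq:DG}
\int\log(1+qy)\,(\nu'-\nu)(dy)=\int_{1/q}^\infty\big(G_\nu(a)-G_{\nu'}(a)\big)\,da .
\end{equation}
By \eqref{eq:int}, the inequality $G_{\nu'}\le G_\nu$ therefore implies $F(\nu')\ge F(\nu)$. Together with Lemma~\ref{lem:quad} and $\mu_1=\delta_1$, this proves all of (a) except the convergence.

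Let $D_k(q)$ be \eqref{eq:DG} for $\nu'=\mu_k$ and $\nu=\mu^+$. Then $0\le D_k(q)\le D_1(q)\le Cq^2$. Also
\[
D_k(q)\le\int_0^\infty(G_{\mu^+}-G_{\mu_k})\,da .
\]
For $k=1$ this integral equals $-\int\log y\,\mu^+(dy)<\infty$. By dominated convergence it tends to $0$ as $k\to\infty$. Hence $\sup_qD_k(q)/\bar q\to0$, and \eqref{eq:cont} gives $F(\mu_k)\to F(\mu^+)$.

We turn to (b). If $F(\mu)=0$, then equality follows from $F(\mu)\le F(\mu^+)\le0$. Suppose that $F(\mu)<0$ and $\mu\ne\mu^+$, and interpolate from $\mu$ to $\nu=\mu^+$. The function $G_\mu-G_{\mu^+}$ is nonnegative, analytic and not identically zero. By \eqref{eq:DG}, $D$ is increasing and strictly positive on $(0,\infty)$. For $\delta\in(0,1)$ we thus have
\[
\bar q^{\,2}\le\delta\,\bar q+D(q)/D(\delta)\qquad(q\ge0).
\]
Average this inequality and use \eqref{eq:pq}, $o_1\le1$, \eqref{eq:int} and \eqref{eq:ov}. The result is
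\[
F(\mu^+)-F(\mu)\ge D(\delta)\Big(c\int_0^1|F(\rho_s)|\,ds-C\delta\Big).
\]
The integral is positive, because $F(\rho_s)$ is continuous and $F(\rho_0)<0$. For small $\delta$ the right side is positive, which proves (b).

Finally, every $\nu\in V(\mu)$ has $\nu^+=\mu^+$. If $F$ is a negative constant on $V(\mu)$, then (b) forces $\nu=\mu^+$ for all $\nu\in V(\mu)$.
\end{proof}

\section{Gaussian disorder: Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

Put $u=e^{-\beta^2}$, so that $m_j(\lambda_\beta)=u^{-j(j-1)/2}$. The point of the next lemma is that at low temperature $\lambda_\beta^+$ is almost a point mass at $1$. Its large moments come entirely from very rare, very large weights.

\begin{lem}\label{lem:support}
The law $\lambda_\beta^+$ is supported on $[1-u,1]\cup[(u^{-1}-1)^2,\infty)\,$, and it has no mass below $1-u$.
\end{lem}

\begin{proof}
Consider the Stieltjes-Wigert polynomials
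\[
P_k(y)=\sum_{j=0}^k\binom kj_{\!u}(-1)^ju^{j(j-1)}y^j,
\]
where $\binom kj_u$ is the Gaussian binomial coefficient. By the $q$-binomial theorem,
\[
\int y^iP_k(y)\,\lambda_\beta(dy)=u^{-i(i-1)/2}\prod_{l=0}^{k-1}(1-u^{l-i})=0\qquad(0\le i<k).
\]
So the zeros $y_1<\dots<y_k$ of $P_k$ are the atoms of the $k$-point quadrature, and $P_k(y)=\prod_i(1-y/y_i)$. For $k\ge2$, the coefficients of $y$ and $y^2$ give
\[
\frac1{y_1}\le\binom k1_{\!u}\le\frac1{1-u},\qquad\frac1{y_1y_2}\le u^2\binom k2_{\!u}\le\frac{u^2}{(1-u)^2}.
\]
The mean is $1$, so $y_1\le1$. Hence $y_1\in[1-u,1]$ and $y_2\ge(u^{-1}-1)^2$. Let $k\to\infty$.
\end{proof}

We also need a criterion for weak disorder. It combines the fractional moment method \cite{ED} with size-biasing as in \cite{Bir}.

\begin{lem}\label{lem:frac}
For the site polymer and $\theta\in(0,1)$, let
\[
A_\theta=\E\big[Y(Y-1)_+^\theta\big],\qquad R_\theta=\sum_{t\ge1}\bP(S_{2t}=0)^\theta .
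\]
If $A_\theta R_\theta<1$, then $\sup_n\E Z_n^{1+\theta}<\infty$.
\end{lem}

\begin{proof}
The measure $Z_n\,d\PP$ is obtained by sampling a walk $S$ and replacing the weights on it by i.i.d.\ size-biased weights $\hat Y_t$. Let $S'$ be an independent walk. Given $S$ and $\hat Y$, the conditional mean of $Z_n$ is at most
\[
\sum_{I\subset\{1,\dots,n\}}\bP(S'=S\text{ on }I\mid S)\prod_{t\in I}(\hat Y_t-1)_+ .
\]
The function $x\mapsto x^\theta$ is concave and subadditive. Using the Markov property at the times in $I$, we get
\[
\E Z_n^{1+\theta}\le\sum_{k\ge0}\Big(A_\theta\sum_{t\ge1}\sum_x\bP(S_t=x)^{1+\theta}\Big)^k .
\]
By Jensen's inequality, $\sum_x\bP(S_t=x)^{1+\theta}\le\big(\sum_x\bP(S_t=x)^2\big)^\theta=\bP(S_{2t}=0)^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
(a) Following Stieltjes, multiply the density of $\omega$ by $1\pm\sin(2\pi\omega/\beta)$. For integers $j$,
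\[
\E\big[e^{j\beta\omega}\sin(2\pi\omega/\beta)\big]=\operatorname{Im}e^{(j\beta+2\pi\mathrm i/\beta)^2/2}=0 .
\]
We thus obtain two distinct laws $\nu_\pm\in V(\lambda_\beta)$ whose average is $\lambda_\beta$. If $\lambda_\beta=\lambda_\beta^+$, then Lemma~\ref{lem:quad} gives $G_{\lambda_\beta}\le G_{\nu_\pm}$. This forces $G_{\nu_+}=G_{\nu_-}$, a contradiction. So $\lambda_\beta\ne\lambda_\beta^+$, and Theorem~\ref{thm:main} applies. The inequality $F(\lambda_\beta)<0$ for all $\beta>0$ is proved in \cite{CV} for $d=1$ and in \cite{Lac} for $d=2$.

(b) By Lemma~\ref{lem:support}, under $\lambda_\beta^+$ all weights are at least $1-u$, so $Z_n\ge(1-u)^n$. Under $\lambda_\beta$, bound $Z_n$ by the largest weight of a path. The expected maximum of $(2d)^n$ centered normal variables of variance $n$ is at most $n\sqrt{2\log(2d)}$.

(c) Let $Y$ have law $\lambda_\beta^+$. Then $\E Y^2=u^{-1}$, and Lemma~\ref{lem:support} gives
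\[
A_\theta\le\E\big[Y^{1+\theta};Y>1\big]\le u^{-1}\min\big\{1,(u^{-1}-1)^{2\theta-2}\big\}.
\]
Considering $u\ge1/2$ and $u<1/2$ separately, we find $A_{1/2}\le2$ for all $\beta$. For $\theta<1/2$ we find $A_\theta\to0$ as $\beta\to\infty$.

Since $\bP(S_{2t}=0)=O(t^{-d/2})$, the sum $R_\theta$ is finite when $\theta>2/d$. So for $d\ge5$ and large $\beta$, Lemma~\ref{lem:frac} applies with a fixed $\theta\in(2/d,1/2)$.

Next, $\bP(S_{2t}=0)$ is the $2t$-th moment of $d^{-1}\sum_{i\le d}\cos\phi_i$, with $\phi_i$ independent uniform angles. By Jensen's inequality and the law of large numbers, it decreases to $0$ as $d\to\infty$. Dominated convergence gives $R_{1/2}<1/2$ for $d\ge d_0$. For such $d$, Lemma~\ref{lem:frac} applies with $\theta=1/2$ for every $\beta$.

In both cases the martingale $Z_n$ is uniformly integrable. Its limit has mean one, and is positive almost surely by Kolmogorov's zero-one law. The weights have all positive and negative moments, so $n^{-1}\log Z_n\to F(\lambda_\beta^+)$ almost surely \cite{CSY}. Hence $F(\lambda_\beta^+)=0$.
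\end{proof}

\section{Edge probabilities for the strict-weak polymer}\label{sec:edge}

From now on the model is the strict-weak polymer. Fix $\mu,\nu\in\cM$ and $\eps\in(0,1/10)$. The weights have law $\rho_s$ and are defined on all of $\Z^2$. All estimates in this section hold for small $z$, uniformly in $s$ and $n$. Set
\[
T=\lceil z^{-3+4\eps}\rceil,\qquad M_*=z^{1-\eps}T,\qquad L=z^{-\eps},\qquad\eta=z^{2-4\eps}.
\]

\begin{prop}\label{prop:edge}
One has $\sum_e\E[p_e;\,p_e>\eta]\le n\,O(z^\infty)+6T$.
\end{prop}

Over a time $T$, a path with at most $3M_*$ jumps hardly feels the disorder. The main work is to show that the polymer of arbitrary length $n$ very rarely moves faster than this.

Let $W(t,x;t',x')$ be the average, over all paths from $(t,x)$ to $(t',x')$, of the product of the weights collected. It has mean one, and it equals one when $x=x'$. We use two standard facts about a walk $X$ with Bernoulli($u$) steps, $u\le1/2$:
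\begin{equation}\label{eq:bin}
\max_x\bP(X_t=x)\le C(ut)^{-1/2},\qquad\bP(X_t=y)\ge c\,y^{-1/2}\quad\text{if }y=ut\in\{1,2,\dots\}.
\end{equation}

\begin{lem}\label{lem:weak}
For each $K\ge2$ there is $C_K$ such that, if $1\le y\le t/2$ and $y^{3/2}/t\le1/C_K$, then
\[
\|W(0,0;t,y)-1\|_K^2\le C_K\,y^{3/2}/t .
\]
\end{lem}

\begin{proof}
Write $W=\sum_A\pi(A)\prod_{e\in A}(Y_e-1)$, where $\pi(A)$ is the probability that a uniform path from $(0,0)$ to $(t,y)$ collects all weights in $A$.

Rio's inequality \cite{Rio} states that $\|f+g\|_K^2\le\|f\|_K^2+(K-1)\|g\|_K^2$ when $\E[g\mid f]=0$. Apply it to one weight at a time. With $b=(K-1)\|Y-1\|_K^2$ we get
\[
\|W-1\|_K^2\le\sum_{A\ne\emptyset}b^{|A|}\pi(A)^2=\bE\big[(1+b)^{\mathcal N}-1\big],
\]
where $\mathcal N$ is the number of weights shared by two independent uniform paths.

Split $\mathcal N=\mathcal N_1+\mathcal N_2$ according to the two halves of the time interval. Then
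\[
(1+b)^{\mathcal N}-1\le\tfrac12\sum_{i=1}^2\big((1+b)^{2\mathcal N_i}-1\big).
\]
By \eqref{eq:bin}, the first half of a uniform path has bounded density with respect to the Bernoulli walk $X$ with $u=y/t$. After time reversal, so does the second half. For two independent copies of $X$ we expand again over sets $A$. By the Markov property, the sum over $|A|=k$ of the squared probability of collecting $A$ is at most the $k$-th power of
\[
u^2\sum_{t'=0}^{t-1}\sum_x\bP(X_{t'}=x)^2\le Cu^{3/2}t^{1/2}=Cy^{3/2}/t .
\]
The resulting geometric series gives the claim.
\end{proof}

We may assume $n\ge3T$. Let $N=\lfloor n/T\rfloor$ and $t_j=n-(N-j)T$. The $j$-th block is the time interval $(t_{j-1},t_j]$. For $1\le j\le N$ and $0\le i\le N$, call the box $(j,i)$ \emph{good} if the following hold throughout the rectangle $[t_{j-2},t_{j+1}]\times[(i-1)T,(i+3)T]$:
\begin{itemize}
\item every weight collected by a path in the rectangle is at most $L$;
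\item $W(t,x;t',x')\le e^L$ for all admissible endpoints;
\item $1/2\le W(t,x;t',x')\le2$ whenever $t'-t\ge T$ and $0\le x'-x\le3M_*$.
\end{itemize}
The number of conditions is polynomial in $1/z$, and $M_*^{3/2}/T=O(z^{\eps/2})$. By Markov's inequality and Lemma~\ref{lem:weak}, a box is bad with probability $O(z^\infty)$.

Put $B_{j,i}=0$ for a good box. For a bad box put $B_{j,i}=1+T\max|\log Y_e|$, with the maximum over the weights that paths in its rectangle can collect. By the Cauchy-Schwarz inequality, $\E B_{j,i}^3=O(z^\infty)$. Define
\[
\mathcal B=\max_{0\le i_1\le\dots\le i_N\le N}\ \sum_{j=1}^NB_{j,i_j}.
\]
The next bound is a standard one for greedy paths; compare \cite{Mar}.

\begin{lem}\label{lem:greedy}
$\E\mathcal B\le N\,O(z^\infty)$.
\end{lem}

\begin{proof}
Fix $a>0$, let $\pi=\PP(B_{1,0}>a)$, and restrict $j$ to one residue class modulo $3$. Boxes with distinct $j$ in this class are independent. The probability that some nondecreasing sequence meets $k$ of them with $B_{j,i_j}>a$ is at most
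\[
\binom Nk\binom{N+k}k\pi^k\le\big(4N\sqrt\pi/k\big)^{2k}.
\]
So the largest number met has mean at most $\sum_{k\ge1}\min\{1,(4N\sqrt\pi/k)^2\}\le8N\sqrt\pi$. Sum over the three classes and integrate over $a$. As $B_{1,0}\in\{0\}\cup[1,\infty)$, we obtain $\E\mathcal B\le72N(\E B_{1,0}^3)^{1/2}$.
\end{proof}

For a path, let $d_j=S_{t_j}-S_{t_{j-1}}$. Its $j$-th box is $(j,\lfloor S_{t_{j-1}}/T\rfloor)$. Put
\[
\tau(M)=\frac1N\,\E\,Q\Big[\sum_{j=1}^Nd_j\one\{d_j\ge M\}\Big].
\]
To bound $\tau$ we straighten the path wherever it is too fast, and iterate over the speed. The idea is borrowed from Lipschitz truncation and from the level-set iteration of elliptic regularity theory \cite{AF,CP}. It requires no information on the curvature of the free energy.

\begin{lem}\label{lem:speed}
$\tau(M_*)=O(z^\infty)$.
\end{lem}

\begin{proof}
Let $h(m)=\log\big[\binom Tmv^m(1-v)^{T-m}\big]$. The coarse path $\gamma=(S_{t_0};d_1,\dots,d_N)$ has $Q$-probability $w(\gamma)/Z_n$. Here $w(\gamma)$ is the point-to-point partition function up to $(t_0,S_{t_0})$, multiplied by
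\[
\prod_{j=1}^Ne^{h(d_j)}W_j(\gamma),\qquad W_j(\gamma)=W(t_{j-1},S_{t_{j-1}};t_j,S_{t_j}).
\]
Fix $M\in[2zT,M_*/4]$.

\emph{Straightening.} Split $\{1,\dots,N\}$ into two intervals whose lengths differ by at most one, and continue down to singletons. Each interval has at least a third of the length of its parent. Select the maximal intervals of this family on which the average of $d_j$ exceeds $M$, and let $E=E(\gamma)$ be their union. It contains every $j$ with $d_j>M$. Since $M|E|\le\sum_{j\in E}d_j$, we have
\begin{equation}\label{eq:weaktype}
|E|\le\frac2M\sum_jd_j\one\{d_j\ge M/2\}.
\end{equation}
Define a new coarse path $\Phi\gamma$ with increments $d'_j$ as follows.
\begin{itemize}
\item A selected interval other than $\{1,\dots,N\}$ has average at most $3M$. Let $b$ be the integer part of its average. Replace its increments, by a fixed rule, with values in $\{b,b+1\}$ that have the same sum.
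\item If $\{1,\dots,N\}$ is selected, replace every increment by a maximizer $b$ of $h$. Here $b\le v(T+1)\le M$.
\end{itemize}
In both cases $b+1\le4M\le M_*$. The point $S_{t_0}$ and the endpoints of all blocks outside $E$ are unchanged.

\emph{Gain in weight.} The second differences of $h$ are at most $-2/T$. So the affine function that agrees with $h$ at $b$ and $b+1$ exceeds $h(m)$ by at least $(m-b)(m-b-1)/T$. This quantity is nonnegative for every integer $m$, and it is at least $Mm/T$ when $m\ge8M$.

In the first case, the affine function has the same sum over the old and the new increments. In the second case, $h(b)\ge h(m)$ for all $m$, and the affine function is nonincreasing. In both cases we conclude that
\[
\sum_j\big(h(d_j')-h(d_j)\big)\ge\frac MT\sum_jd_j\one\{d_j\ge8M\}.
\]
For $j\in E$, the definition of the boxes gives $\log W_j(\gamma)\le L+B$ and $\log W_j(\Phi\gamma)\ge-L-B'$, where $B$ and $B'$ belong to the $j$-th boxes of $\gamma$ and $\Phi\gamma$. Therefore
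\begin{equation}\label{eq:gain}
\log\frac{w(\Phi\gamma)}{w(\gamma)}\ge\frac MT\sum_jd_j\one\{d_j\ge8M\}-2L|E|-2\mathcal B .
\end{equation}

\emph{Counting preimages.} The path $\gamma$ is determined by $\Phi\gamma$, the set $E$, and the values $d_j\in\{0,\dots,T\}$ for $j\in E$. Hence
\[
Q\Big[\frac{w(\Phi\gamma)}{w(\gamma)}\,e^{-L|E|}\Big]\le\big(1+(T+1)e^{-L}\big)^N .
\]
Apply Jensen's inequality, insert \eqref{eq:gain} and \eqref{eq:weaktype}, and take expectations using Lemma~\ref{lem:greedy}. This gives
\[
\tau(8M)\le\frac{6LT}{M^2}\,\tau(M/2)+O(z^\infty)\le z^{1/2}\,\tau(M/2)+O(z^\infty),
\]
since $LT/M^2\le z^{1-5\eps}$.

Fix $K$. For small $z$ we may use this with $M=2\cdot16^kzT$ for $k=0,\dots,K-1$. As $\tau\le T$,
\[
\tau(M_*)\le\tau(16^KzT)\le z^{K/2}T+O(z^\infty).
\]
Since $K$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Call block $j$ \emph{regular} for a path if $2\le j\le N-1$, its $j$-th box is good, and $d_{j-1},d_j,d_{j+1}\le M_*$. The number of irregular blocks is at most $2+\mathcal B+3\#\{j:d_j>M_*\}$. By Lemmas~\ref{lem:greedy} and \ref{lem:speed}, its mean under $\E Q$ is at most $2+N\,O(z^\infty)$.

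Let $e=(t,x)$ with $t$ in block $j$. Suppose that $(x',y')=(S_{t_{j-2}},S_{t_{j+1}})$ for some path for which block $j$ is regular. Then $y'-x'\le3M_*$, and all paths between these endpoints lie in the rectangle of a good box. Given these endpoints, the $Q$-probability of collecting $Y_e$ is
\[
\pi(e)\,\frac{W(t_{j-2},x';t-1,x)\;Y_e\;W(t,x+1;t_{j+1},y')}{W(t_{j-2},x';t_{j+1},y')}\le8L\,\pi(e),
\]
where $\pi(e)$ is the corresponding probability for a uniform path. We used that both pieces in the numerator last at least $T$ steps.

If $y'=x'$, then $\pi(e)=0$. Otherwise \eqref{eq:bin} with $u=(y'-x')/(3T)$ gives $\pi(e)\le C\sqrt{M_*}/T$. So the conditional probability is at most $Cz^{2-7\eps/2}\le\eta/2$. It follows that
\[
p_e\le\eta/2+Q(Y_e\text{ is collected and block }j\text{ is irregular}).
\]
When $p_e>\eta$, it is thus at most twice the last term. A path collects at most $T$ weights in each block, and at most $T$ before the first block. Sum over $e$.
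\end{proof}

\section{Asymptotic analysis: Proof of Theorem \ref{thm:sw}}\label{sec:asym}

We first prove the upper bound in \eqref{eq:sharp}. It transfers the exact solution of the gamma polymer to general weights, and that in turn yields the lower bound.

In the notation of the proof of Lemma~\ref{lem:overlap}, the $Q$-probability of staying at time $t$ is $Z^{(0)}/((1+z)Z_n)$. Since $1-x\le-\log x$,
\[
\sum_x\E p_{t,x}\le\log(1+z)+a_n-a_{n-1}\le z .
\]
Combining this with Proposition~\ref{prop:edge}, we obtain for $j\ge1$
\begin{equation}\label{eq:step}
\langle p\rangle_J\le z,\qquad\langle p^{j+1}\rangle_J\le\eta\,\langle p^j\rangle_J+O(z^\infty)+o(1),
\end{equation}
where $o(1)$ refers to $J\to\infty$ with $z$ fixed.

Suppose that the first $r-1$ moments of $\mu$ and $\nu$ agree. Let $\Delta=m_r(\nu)-m_r(\mu)$, which may be zero. Taylor's formula for $q\le1$ and the boundedness of $D$ for $q>1$ give
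\begin{equation}\label{eq:taylor}
\Big|D(q)-\frac{(-1)^{r-1}\Delta}{r}\,\bar q^{\,r}\Big|\le C\,\bar q^{\,r+1}.
\end{equation}
By \eqref{eq:int}, \eqref{eq:pq} and \eqref{eq:step}, we get $|F_z(\nu)-F_z(\mu)|\le Cz\eta^{r-1}+O(z^\infty)$. As $\eps$ is arbitrary,
\begin{equation}\label{eq:upper}
F_z(\nu)-F_z(\mu)=O(z^{2r-1-\delta})\qquad\text{for every }\delta>0 .
\end{equation}

\begin{lem}\label{lem:gamma}
The expansion \eqref{eq:first} holds for every $\mu\in\cM$.
\end{lem}

\begin{proof}
The case $\sigma=0$ is trivial. By \eqref{eq:upper} with $r=3$, we may assume that $\mu$ is the gamma law with shape $k=\sigma^{-2}$ and scale $1/k$. Let $\Psi$ be the digamma function, and choose $b>0$ with $e^{\Psi(b)}=k/z$.

The stationary polymer of \cite[Section 6]{CSS} is a positive field $Z^*(t,i)$, for $t\ge0$ and $i\ge1$, with $Z^*(0,1)=1$ and the following properties.
\begin{itemize}
\item The ratios $Z^*(0,i)/Z^*(0,i+1)$ are i.i.d.\ gamma with shape $b$ and scale $1/k$.
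\item $Z^*(t,i)=Y_{t,i}Z^*(t-1,i)+Z^*(t-1,i-1)$ for $t\ge1$ and $i\ge2$.
\item Every ratio $Z^*(t,i)/Z^*(t-1,i)$ is gamma with shape $b+k$ and scale $1/k$.
\end{itemize}
The first and third properties give $\E\log Z^*(n,n+1)=n(\Psi(b+k)-\Psi(b))$.

Iterating the recursion gives $Z^*(n,n+1)=\sum_{m=0}^nH(m)Z^*(0,m+1)$, where $H(m)$ is the total weight of the paths that collect $m$ weights. The sum $\sum_mH(m)z^m$ has the law of $(1+z)^nZ_n$. Moreover, $m\mapsto\log Z^*(0,m+1)$ is a random walk with drift $\log z$. Its largest deviation from the mean up to step $n$ has expectation $O(\sqrt n)$. Hence
\[
F_z(\mu)+\log(1+z)=\Psi(b+k)-\Psi(b).
\]
Now use $e^{\Psi(x)}=x-\frac12+\frac1{24x}+\frac1{48x^2}+O(x^{-3})$. It gives $b=k/z+O(1)$ and
\[
e^{\Psi(b+k)-\Psi(b)}=1+\frac zk\Big(k-\frac k{24b^2}+O(b^{-3})\Big)=1+z-\frac{z^3}{24k^2}+O(z^4).
\]
Take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
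Only the lower bound in \eqref{eq:sharp} remains. Since $\mu\ne\nu$, the law $\rho_s$ has positive variance for $0<s<1$. Lemma~\ref{lem:gamma} and Fatou's lemma give $\int_0^1|F_z(\rho_s)|\,ds\ge cz^3$ for small $z$. By \eqref{eq:ov}, $\langle p^2\rangle_J\ge cz^3$. H\"older's inequality and \eqref{eq:step} then give
\[
\langle p^r\rangle_J\ge\frac{\langle p^2\rangle_J^{\,r-1}}{\langle p\rangle_J^{\,r-2}}\ge c\,z^{2r-1}.
\]
By \eqref{eq:taylor}, \eqref{eq:pq} and \eqref{eq:step},
\[
\frac{(-1)^{r-1}}\Delta\,\langle D(q)\rangle_J\ge c\langle p^r\rangle_J-C\langle p^{r+1}\rangle_J\ge(c-C\eta)\langle p^r\rangle_J-O(z^\infty)-o(1).
\]
Let $J\to\infty$ and use \eqref{eq:int}. Since $\eta\to0$ as $z\to0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
If all moments agree, then \eqref{eq:upper} holds for every $r$. If they do not, then \eqref{eq:sharp} shows that the difference is not $O(z^\infty)$. This proves the equivalence and (a). For (b), we have $F_z(\lambda_\beta)<0$ for small $z$ by \eqref{eq:first}, and $\lambda_\beta\ne\lambda_\beta^+$ by Section~\ref{sec:gauss}. Theorem~\ref{thm:main} gives the strict inequality.
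\end{proof}

\section{One-point moment problem: Proof of Proposition \ref{prop:one}}\label{sec:one}

The case $\ell=0$ is trivial. Otherwise the partition function $Z$ is a homogeneous polynomial of degree $\ell$ in finitely many weights, whose scale we may take to be $1$. Their sum $R$ is gamma with some shape $a$, and it is independent of their ratios. So $Z=R^\ell P$, where $P$ is positive, bounded and independent of $R$.

If $\ell\le2$, then $\E Z^j\le C^j(2j)!$. Carleman's condition $\sum_j(\E Z^j)^{-1/(2j)}=\infty$ holds, and it gives uniqueness on $[0,\infty)$.

If $\ell\ge3$, put $\phi=\pi/\ell<\pi/2$. For integers $j\ge0$,
\[
\E\big[R^{\ell j}e^{\mathrm i(R\tan\phi-a\phi)}\big]=\frac{\Gamma(a+\ell j)}{\Gamma(a)}\,(\cos\phi)^{a+\ell j}(-1)^j,
\]
which is real. Multiply the density of $R$ at $x$ by $1+\sin(x\tan\phi-a\phi)$, and let $R'$ have the resulting density, independently of $P$. Then $(R')^\ell P$ has the same integer moments as $Z$. If it had the same law, we would get $\E(R')^y=\E R^y$ for all real $y>0$. That would force $R'$ and $R$ to have the same law, which is false. \qed

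\end{document}
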